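\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}\def\p{\partial}\def\dif{{\rm d}}
\def\mE{\mathbb E}\def\mP{\mathbb P}\def\mR{\mathbb R}
\def\mB{\mathbb B}\def\mL{\mathbb L}\def\mW{\mathbb W}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\sL{\mathscr L}
\def\sg{\mathsf g}
\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp diffusion approximation]{Sharp rates and the H\"older threshold in the diffusion approximation of fully coupled SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully coupled multi-time-scale stochastic differential equations whose coefficients are H\"older continuous in the slow variable. In all four regimes of R\"ockner and Xie we double the H\"older exponent in the known weak error bounds. The diffusion approximation is shown to hold for $\vartheta$-H\"older coefficients as soon as $\vartheta>1/2$, although the limit may then have a distributional drift, and to fail in general for $\vartheta\leq1/2$. Examples show that the new exponents are optimal. The main tool is a Besov-type occupation estimate which is uniform in the separation of scales.
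\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diffusion approximations}
Let $W^1,W^2$ be independent Brownian motions, and consider in $\mR^{d_1}\times\mR^{d_2}$ the system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=\big(\alpha_\eps^{-2}b+\beta_\eps^{-1}c\big)(X^\eps_t,Y^\eps_t)\dif t+\alpha_\eps^{-1}\sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,\\
\dif Y^\eps_t&=\big(F+\gamma_\eps^{-1}H\big)(t,X^\eps_t,Y^\eps_t)\dif t+G(t,X^\eps_t,Y^\eps_t)\dif W^2_t,
\end{aligned}\right.
\end{equation}
started at $(x,y)$. Here $\alpha_\eps,\beta_\eps,\gamma_\eps\in(0,1]$, and we usually omit the index $\eps$. Put
$$\kappa:=\alpha/\gamma,\qquad\lambda:=\alpha^2/(\beta\gamma),\qquad q:=\alpha^2/\beta .$$
We assume that $\alpha,q\to0$ as $\eps\to0$, and distinguish the four cases of \cite{RX}:
$$\begin{array}{ll}
\text{Regime 1: }\kappa\to0,\ \lambda\to0;\qquad&\text{Regime 2: }\kappa\to0,\ \lambda=1;\\
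\text{Regime 3: }\kappa=1,\ \lambda\to0;&\text{Regime 4: }\kappa=\lambda=1.
\end{array}$$
The classical averaging problem is the case $c=H=0$, $\beta=\gamma=1$.

Limit theorems for $Y^\eps$ go back to Papanicolaou, Stroock and Varadhan \cite{PSV} and, for a non-compact fast variable, to Pardoux and Veretennikov \cite{PV}. Weak rates for H\"older coefficients were found by R\"ockner, Sun and Xie \cite{RSX} for averaging, and by R\"ockner and Xie \cite{RX} in the four regimes. Recently Xie and Zhang \cite{XZ} obtained the same rates uniformly in time, for averaging and for Regime 4. They also treat the joint law and allow unbounded coefficients and degenerate or correlated noise, which we do not. In Regimes 3 and 4 these results require $b,\sigma,H$ to have more than one derivative in $y$.

The rates were expected to be sharp, see \cite[Remark 2.5]{RX}. We show that under the assumptions of \cite{RX} they can be improved, and we identify the optimal exponents. The table lists the part of the error which depends on the regularity in $y$.
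\begin{center}\small
\begin{tabular}{l|l|c|c}
&regularity in $y$&known&Theorem \ref{main}\\\hline
Averaging&all $C^\vartheta$&$\alpha^{\vartheta\wedge2}$&$\alpha^{2\vartheta\wedge2}$\\
Regimes 1, 2&all $C^\vartheta$&$\alpha^{\vartheta\wedge2}/\gamma$&$\alpha^{2\vartheta\wedge2}/\gamma$\\
Regimes 3, 4&$b,\sigma,H\in C^{1+\vartheta}$, $c,F,G\in C^\vartheta$&$\alpha^{\vartheta\wedge1}$&$\alpha^{2\vartheta\wedge1}$\\
Regimes 3, 4&all $C^\vartheta$, $1/2<\vartheta<1$&---&$\alpha^{2\vartheta-1}$
\end{tabular}
\end{center}
Logarithms at borderline exponents are omitted here. The lower bounds, and the failure of convergence for $\vartheta\leq1/2$, are in {\bf Theorem \ref{sharp}}.

\subsection{Poisson equation and regularity of the law}
As in \cite{RSX,RX}, we solve a Poisson equation in $x$ and mollify the solution in $y$ at scale $\alpha$. The resulting errors have size $\alpha^\vartheta$, and those papers bound them in absolute value. But the errors also oscillate in $y$ at frequency $1/\alpha$. We prove in {\bf Proposition \ref{kry}} that, uniformly in $\eps$, the occupation measure of \eqref{sde} has $\vartheta\wedge1$ derivatives in $y$ down to the scale $\alpha$, up to an error $q$. This gives a second factor $\alpha^\vartheta$. The difficulty is that the slow drift has size $1/\gamma$, so its centering has to be used at every frequency.

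Freezing coefficients to obtain Besov regularity of a law is an idea familiar from \cite{DR}. Improvements of convergence rates by non-degenerate noise are known for the Euler scheme \cite{DG,Ho}. Equations with distributional drift, which appear here as limits, are studied in \cite{FIR,ZZ,MP}.

Section 2 contains the assumptions and results. The Poisson equation is treated in Section 3 and the fluctuation estimates in Section 4. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\medskip
{\bf Notations.} Let $\<x\>:=(1+|x|^2)^{1/2}$, and let $\mB_m$ be the space of Borel functions $g(t,x)$ with $\|g\|_{\mB_m}:=\sup\<x\>^{-m}|g|<\infty$. For a Banach space $E$, $C^s(E)$ is the bounded H\"older space of $E$-valued functions of $y$. For integer $s$ this means that the derivatives of order $s-1$ are Lipschitz. We set $C^s_b:=C^s(\mB_0)$ and $C^s_p:=\bigcup_mC^s(\mB_m)$, so that \emph{the superscript refers to $y$ only}. The class $L^\infty_p$ consists of the functions bounded by some $C\<x\>^m$.

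Fix a smooth radial $\chi_0$ equal to $1$ on $\{|\xi|\leq1\}$ and to $0$ on $\{|\xi|\geq2\}$. The operators
$$S_j:=\chi_0(2^{-j}D_y),\qquad\Delta_j:=S_j-S_{j-1},\qquad\tilde\Delta_j:=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$$
act in $y$, where $S_j:=0$ for $j<0$. Let $\phi_j,\tilde\phi_j$ be the kernels of $\Delta_j,\tilde\Delta_j$. The Besov space $\cC^s(E)$, $s\in\mR$, has the norm $\sup_{j,y}2^{js}\|\Delta_jg(y)\|_E$, and contains $C^s(E)$ for $s>0$. We use three standard facts. The first is the product rule
\begin{equation}\label{prod}
\|A\xi\|_{\cC^s}\lesssim\|A\|_{\cC^{s'}}\|\xi\|_{\cC^s}\qquad(s\leq s',\ s+s'>0).
\end{equation}
Its paraproduct proof \cite[Chapter 2]{BCD} applies verbatim to operator-valued $A$. Next, for $0<\nu\leq1$,
\begin{equation}\label{com}
\|[\nabla^k\Delta_j,A]g\|_\infty+\|[\nabla^kS_j,A]g\|_\infty\lesssim2^{j(k-\nu)}\|A\|_{C^\nu}\|g\|_\infty .
\end{equation}
Finally, if $\Gamma$ is a symmetric matrix comparable to $sI$ and $j\geq2$, then integration by parts in the Fourier integral gives, for some $c_1>0$,
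\begin{equation}\label{ker}
|\nabla^ke^{\Gamma:\nabla^2}\phi_j|+|\nabla^ke^{\Gamma:\nabla^2}\tilde\phi_j|\lesssim2^{jk}e^{-c_14^js}\zeta_j,
\end{equation}
where $\zeta_j(y):=2^{jd_2}(1+2^j|y|)^{-d_2-2}$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $\eps$ or on frequency indices.

\section{Assumptions and main results}

Let $a:=\sigma\sigma^*/2$, $\cG:=GG^*/2$ and
$$\sL_0:=\sL_0^y:=a(x,y):\nabla_x^2+b(x,y)\cdot\nabla_x,\qquad\sL_1:=\cG:\nabla_y^2+F\cdot\nabla_y.$$
The first three assumptions are those of \cite{RX}.

\smallskip\noindent{\bf (A$_{\sigma,G}$):} the matrices $a$ and $\cG$ are bounded and uniformly positive definite.

\smallskip\noindent{\bf (A$_b$):} for some $q_0>0$,
$$\lim_{|x|\to\infty}\ \sup_{y}\ \sup_{0\leq q'\leq q_0}x\cdot(b+q'c)(x,y)=-\infty.$$

\noindent{\bf (A$_H$):} $\bar H=0$. Here $\bar g(t,y):=\int g(t,x,y)\mu^y(\dif x)$, and $\mu^y$ is the invariant measure of $\sL_0^y$.

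\smallskip
The regularity assumption involves exponents $0<\vartheta\leq\eta\leq1+\vartheta$ with $\eta<2$.

\smallskip\noindent{\bf (A$_{\vartheta,\eta}$):} $b,\sigma\in C_b^\eta$, $H\in C_p^\eta$, $F,G\in C_p^\vartheta$ and $c\in L_p^\infty$. In Regimes 2 and 4, also $c\in C_p^\vartheta$. Moreover $b,\sigma$ are uniformly H\"older continuous in $x$, with any exponent, and $|H(t,x,y)-H(t',x,y)|\lesssim|t-t'|^{\eta/2}\<x\>^m$ for some $m$.

\smallskip
No continuity in $x$ is required of $c,F,G,H$, and none in $t$ of $F,G$. By $(X^\eps,Y^\eps)$ we mean any weak solution of \eqref{sde}.

Let $\Phi$ be the solution of $\sL_0\Phi=-H$ with $\bar\Phi=0$. Let $\kappa_0,\lambda_0\in\{0,1\}$ be the limits of $\kappa,\lambda$. The limit process $\hat Y$ starts at $y$ and has the generator $\hat\sL:=\hat\cG:\nabla^2+\hat F\cdot\nabla$, where
\begin{equation}\label{eff}
\hat\cG:=\bar\cG+\tfrac{\kappa_0}2\,\overline{H\Phi^*+\Phi H^*},\qquad
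\hat F:=\bar F+\lambda_0\,\overline{c\cdot\nabla_x\Phi}+\kappa_0\,\overline{H\cdot\nabla_y\Phi}.
\end{equation}
This is the generator used in the proofs of \cite{RX}. If $\kappa_0=1$ and $\eta<1$, then $\hat F$ is a distribution in $\cC^{\eta-1}$. In that case $\hat Y$ is the limit in law of the diffusions with drifts $S_n\hat F$, see Section 5.

Define
$$\omega(s):=\begin{cases}\alpha^s,&s<2,\\\alpha^2|\log\alpha|,&s=2,\\\alpha^2,&s>2,\end{cases}
\qquad\ell:=\begin{cases}|\log\alpha|,&\vartheta+\eta=1,\\1,&\text{otherwise},\end{cases}$$
and
$$\cR_\eps:=\omega(2\vartheta)+\frac{\omega(\vartheta+\eta)}\gamma+\begin{cases}
\ell\alpha^2/\gamma^2+\alpha^2/(\beta\gamma),&\text{Regime 1},\\
\ell\alpha^2/\gamma^2+\alpha^2/\beta,&\text{Regime 2},\\
\alpha/\beta,&\text{Regime 3},\\
0,&\text{Regime 4}.\end{cases}$$
In Regimes 3 and 4, $\cR_\eps\to0$ exactly when $\vartheta+\eta>1$.

\begin{theorem}\label{main}
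Let {\bf(A$_{\sigma,G}$)}, {\bf(A$_b$)}, {\bf(A$_H$)} and {\bf(A$_{\vartheta,\eta}$)} hold, and suppose that $\cR_\eps\to0$. Then for every $T>0$, every $\varphi$ with $\nabla\varphi\in C_b^{1+\vartheta}$ and all small $\eps$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\big|\mE\varphi(Y_t^\eps)-\mE\varphi(\hat Y_t)\big|\leq C\,\|\nabla\varphi\|_{C_b^{1+\vartheta}}\,\cR_\eps .
\end{equation}
The constant and the threshold for $\eps$ are uniform in $y$ and locally uniform in $x$. Moreover, $Y^\eps$ converges in law to $\hat Y$ in $C([0,T];\mR^{d_2})$.
\end{theorem}

\begin{theorem}\label{sharp}
Fix $T>0$, $\vartheta\in(0,1)$, one of the regimes, and any sequence $\eps\to0$. Each assertion below holds for some system with $d_1=1$, $d_2=2$ which satisfies the four assumptions. Its coefficients are bounded, smooth in $x$, and independent of $t$ and $\eps$.

\noindent(i) For $\eta\in[\vartheta,1+\vartheta]$, the error $E_\eps:=|\mE Y_T^\eps-\mE\hat Y_T|$ satisfies
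$$\limsup E_\eps/\omega(2\vartheta)>0.$$
(ii) For $\eta\in[\vartheta,1+\vartheta]\setminus\{1\}$, it satisfies $\limsup\gamma E_\eps/\omega(\vartheta+\eta)>0$.

\noindent(iii) For $\eta=\vartheta$, if $\alpha^{2\vartheta}/\gamma\not\to0$, then $Y_T^\eps$ does not converge in law to $\hat Y_T$. If $\alpha^{2\vartheta}/\gamma\to\infty$, then $|Y_T^\eps|\to\infty$ in probability.
\end{theorem}

In these examples $\overline{H\cdot\nabla_y\Phi}=0$, so that $\hat Y$ is a classical diffusion for every $\vartheta$.

\begin{remark}\rm
(i) Let $\eta=\vartheta$. In Regimes 3 and 4, convergence holds for all systems in the class if and only if $\vartheta>1/2$. In Regimes 1 and 2, the condition $\alpha^\vartheta/\gamma\to0$ of \cite{RX} can be dropped when $\vartheta>1/2$. When $\vartheta<1/2$, the exact condition is $\alpha^{2\vartheta}/\gamma\to0$.

(ii) The hypotheses of \cite[Theorem 2.3]{RX} correspond to $\eta=\vartheta$ in Regimes 1, 2 and to $\eta=1+\vartheta$ in Regimes 3, 4. Its endpoint $\eta=2$ is covered by $\eta=3/2$, which already gives the rate for smooth coefficients.

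(iii) Theorem \ref{sharp} concerns the two terms of $\cR_\eps$ that involve $\omega$. It shows in particular that the logarithm at $\vartheta+\eta=2$, $\vartheta<1$, is needed. We do not know whether the logarithm for Lipschitz coefficients ($\vartheta=1$) can be removed, and we make no claim of optimality for the factor $\ell$.
\end{remark}

\section{Poisson equation in the whole space}

In Sections 3--5 the assumptions of Theorem \ref{main} are in force and $\eps$ is small. Set
$$\nu:=\vartheta\wedge1,\qquad d:=d_1+d_2,\qquad P:=4(d+1)/\nu.$$
For functions $g(t,x)$ on $\mR_+\times\mR^{d_1}$ define
\begin{align*}
\|g\|_{\mL_m}^P&:=\sup_{t\geq0}\alpha^{-2}\int_t^{t+\alpha^2}\!\!\int\<x\>^{-mP}|g(s,x)|^P\dif x\dif s,\\
\|g\|_{\mW_m}&:=\|g\|_{\mL_m}+\|\alpha^2\p_tg\|_{\mL_m}+\|\nabla_xg\|_{\mL_m}+\|\nabla_x^2g\|_{\mL_m}.
\end{align*}
If $g$ also depends on $y$, these norms and the $\mB_m$-norm include a supremum over $y$. In the fast time $t/\alpha^2$ they do not depend on $\eps$. We usually suppress $m$. An inequality between such norms then means that for every weight on the right it holds with some larger weight on the left, chosen independently of $\eps$ and of frequency indices.

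Let $\cD^y:=\alpha^2\p_t+\sL_0^y$. The parabolic Sobolev embedding and the interior $L^P$ estimate \cite[Chapters II, IV]{LSU}, applied on unit cylinders in fast time, give
\begin{equation}\label{int}
\|w\|_\mB+\|\nabla_xw\|_\mB\lesssim\|w\|_\mW\lesssim\|\cD^yw\|_\mL+\|w\|_\mL .
\end{equation}

\begin{lemma}\label{mom}
For $n\geq1$ and $\tau\geq0$,
\begin{equation}\label{m1}
\mE\<X_{\alpha^2\tau}\>^{2n}\leq C_n+(1+\tau)^{-2}\<x\>^{2n+4}.
\end{equation}
For every $m$ there is an $m'$ such that
\begin{equation}\label{m2}
\mE\int_\tau^{\tau+1}|g(\alpha^2s,X_{\alpha^2s},Y_{\alpha^2s})|^{2/\nu}\dif s\lesssim\<x\>^{m'}\|g\|_{\mL_m}^{2/\nu}.
\end{equation}
Both bounds also hold, uniformly in $z$, for the diffusion $X^z_s$ generated by $\sL_0^z$ in place of $X_{\alpha^2s}$, with $g=g(t,x)$.
\end{lemma}

\begin{proof}
Let $\varrho:=\<x\>^2$ and $V:=\varrho^{n+2}(\varrho+s)^{-2}$. Then $\p_\varrho V\in[n,n+2]V/\varrho$, $|\p_\varrho^2V|\lesssim V/\varrho^2$ and $|\p_sV|\leq2V/\varrho$. By {\bf(A$_b$)}, the function $(-\p_s+\sL_0+qc\cdot\nabla_x)V$ is nonpositive outside a fixed ball. Inside the ball it is at most $C(1+s)^{-2}$. It\^o's formula for $V(\tau-s,X_{\alpha^2s})$ gives \eqref{m1}.

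The process $\xi_s:=(X_{\alpha^2s},(Y_{\alpha^2s}-Y_{\alpha^2\tau})/\alpha)$, $s\geq\tau$, has a bounded, uniformly non-degenerate diffusion matrix. Its drift $(b+qc,\kappa H+\alpha F)$ grows polynomially in the first component. Let $\theta_k$ be its exit time from the ball of radius $k$. By \eqref{m1} and the Burkholder inequality, $\mP(\theta_k\leq\tau+1)\leq C_l\<x\>^{m_l}k^{-l}$ for every $l$.

Krylov's estimate \cite[Chapter 2]{Kr} states that such an It\^o process with drift bounded by $1$ satisfies $\mE\int_0^1|f(s,\xi_s)|\dif s\lesssim\|f\|_{L^{d+1}}$. By Brownian scaling the constant becomes $CB^2$ when the drift is bounded by $B\geq1$. Conditioning at time $\tau$, we obtain
$$\mE\int_\tau^{(\tau+1)\wedge\theta_k}|g|^{4/\nu}\dif s\lesssim k^{C}\|g\|_{\mL_m}^{4/\nu}.$$
Now split according to the events $\{\theta_{k-1}\leq\tau+1<\theta_k\}$ and use the Cauchy--Schwarz inequality to get \eqref{m2}. The proof for $X^z$ is the same.
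\end{proof}

The transition density $p^y_s(x,x')$ of $\sL_0^y$ has a Gaussian upper bound for $s\leq1$, uniformly in $y$. Let $p^y_\infty$ be the density of $\mu^y$. For every $k$ there is an $m$ such that, for $s\geq1$ and uniformly in $y$,
\begin{equation}\label{erg}
p^y_\infty(x')\lesssim\<x'\>^{-k},\qquad|p^y_s(x,x')-p^y_\infty(x')|\lesssim\<x\>^m s^{-k}\<x'\>^{-k};
\end{equation}
see \cite[Proposition 3]{PV} and \cite[Lemma 3.1]{RX}. For $g=g(t,x)$ put
\begin{align*}
\Pi^yg(t)&:=\int g(t,x')\mu^y(\dif x'),\\
R^yg(t,x)&:=\int_0^\infty\!\!\int(p^y_s(x,x')-p^y_\infty(x'))\,g(t+\alpha^2s,x')\dif x'\dif s.
\end{align*}
Let $R_0^y$ be the same operator with $g(t,x')$ in the integrand. If $g$ depends on $y$, then $Rg$ denotes $y\mapsto R^yg(\cdot,\cdot,y)$, and similarly for $R_0$ and $\cD$. Thus $\Phi=R_0H$. Working with $R$ instead of $R_0$ will spare us any mollification in time.

\begin{lemma}\label{poi}
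(i) We have $\cD^yR^yg=-(g-\Pi^yg)$ and $\Pi^yR^yg=0$. The map $y\mapsto R^y$ is of class $C^\eta$ with values in the bounded operators from $\mL$ to $\mW$. The map $y\mapsto\Pi^y$ is of class $C^\eta$ with values in the bounded operators on each of $\mB,\mL,\mW$. Also $\Phi,\nabla_x\Phi\in C_p^\eta$.

\noindent(ii) If $f\in L^\infty_p$ and $|f(t,x,y)-f(t',x,y)|\lesssim|t-t'|^{\eta/2}\<x\>^m$, then
$$\|Rf-R_0f\|_\mB+\|\nabla_x(Rf-R_0f)\|_\mB\lesssim\alpha^\eta.$$
\end{lemma}

\begin{proof}
(i) The Gaussian bound, H\"older's inequality and \eqref{erg} give $\|R^yg\|_\mB\lesssim\|g\|_\mL$. The two identities follow from the semigroup property, and \eqref{int} gives $\|R^yg\|_\mW\lesssim\|g\|_\mL$. Conversely, It\^o's formula and \eqref{erg} show that $R^y\cD^yw=-(w-\Pi^yw)$ for $w\in\mW$.

Apply this identity to $w=R^zg$. For time-independent $g$, use also $\Pi^y\sL_0^yw=0$. We get
\begin{align*}
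\Pi^y-\Pi^z&=\Pi^y(\sL_0^y-\sL_0^z)R_0^z,\\
R^y-R^z&=R^y(\sL_0^y-\sL_0^z)R^z-(\Pi^y-\Pi^z)R^z.
\end{align*}
The first line is the transfer formula of \cite[Lemma 3.2]{RX}. It is an identity between functionals on weighted $L^P(\mR^{d_1})$, and these act at each fixed time on $\mB,\mL,\mW$.

The two identities give $C^{\eta\wedge1}$ regularity. If $\eta>1$, replace $y$ by $z$ in the outer factors and expand $\sL_0^y-\sL_0^z$ to first order. This yields first-order Taylor expansions with remainder $O(|y-z|^\eta)$, hence $C^\eta$ regularity. For $\Phi$, apply the result to the time-independent function $H(t,\cdot,\cdot)$ for each $t$.

(ii) Fix $t_0$ and let $e:=R(f-f(t_0))$, so that $e(t_0)=(Rf-R_0f)(t_0)$. By \eqref{erg}, both $e$ and $\cD e$ are $O(\alpha^\eta\<x\>^{m'})$ on $[t_0,t_0+2\alpha^2]$. The interior estimate gives the same bound for $\nabla_xe(t_0)$.
\end{proof}

Since $\Pi\sL_0[(\xi\cdot\Phi)^2]=0$ for $\xi\in\mR^{d_2}$, we have
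\begin{equation}\label{pos}
\overline{(\xi\cdot H)(\xi\cdot\Phi)}=\overline{a\nabla_x(\xi\cdot\Phi)\cdot\nabla_x(\xi\cdot\Phi)}\geq0.
\end{equation}

\section{Fluctuation estimates}

Fix the initial point and a horizon $T$. All constants are uniform for bounded $x$ and $T$. Define
$$\Lambda(g):=\mE\int_0^Tg(t,X_t,Y_t)\dif t,\qquad\cP:=qc\cdot\nabla_x+\kappa\alpha H\cdot\nabla_y+\alpha^2\sL_1.$$
By \eqref{m2}, $|\Lambda(g)|\lesssim\|g\|_\mL$. The operator $\cD+\cP$ is $\alpha^2$ times the space-time generator of \eqref{sde}. Hence, if $w\in\mW$ has bounded spectrum in $y$, It\^o's formula for Sobolev functions \cite[Chapter 2]{Kr} gives
\begin{equation}\label{ito}
|\Lambda((\cD+\cP)w)|\lesssim\alpha^2\|w\|_\mB.
\end{equation}

Choose the integer $K$ with $1\leq\alpha2^K<2$, and put
$$S:=S_K,\qquad\rho_j:=2^{-\nu(j\wedge K)}+q.$$
Note that $\omega(s)\asymp\alpha^2\sum_{j\leq K}2^{j(2-s)}$, and that $\omega(s+\nu)=\omega(s+\vartheta)$ for $s\geq\vartheta$. Moreover $q\lesssim\cR_\eps$, and so
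$$\lambda\alpha^\eta\lesssim\lambda\gamma+\alpha^{2\eta}/\gamma\lesssim\cR_\eps.$$
Summing geometric series and using $\kappa^2q=\lambda\alpha^2/\gamma$, we find
\begin{align}
\gamma^{-1}\sum_{k\geq0}(1\wedge\alpha2^k)^2\rho_k2^{-k\eta}+\kappa^2\alpha^\eta\sum_{k\leq K}2^k\rho_k&\lesssim\cR_\eps,\label{s1}\\
\kappa^2\sum_{k=j}^K2^{k(1-\eta)}\rho_k&\lesssim\cR_\eps+e_j.\label{s2}
\end{align}
Here $e_j:=0$ in Regimes 1, 2, and $e_j:=2^{-j(\eta+\nu-1)}$ in Regimes 3, 4, where $\eta+\nu>1$.

\subsection{High frequencies}
The first lemma has the right order for $2^j\gtrsim1/\alpha$. At lower frequencies it loses a fixed power.

\begin{lemma}\label{high}
Let $M:=d_2+5$. For all $j\geq0$,
$$|\Lambda(\Delta_jg)|\lesssim\big(1+(\alpha2^j)^{-M}\big)(\alpha^\nu+q)\|g\|_\mL.$$
\end{lemma}

\begin{proof}
The cases $j\leq1$ are trivial. Let $j\geq2$, $l:=\alpha2^j$ and $\|g\|_\mL=1$. For $z\in\mR^{d_2}$ and $X^z_0=x$, set
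$$\mathfrak m_s:=\kappa\alpha\int_0^sH(t+\alpha^2s',X^z_{s'},z)\dif s',\qquad\Gamma_s:=\alpha^2\int_0^s\cG(t+\alpha^2s',X^z_{s'},z)\dif s',$$
and
$$w^z(t,x,y):=\mE\int_0^\infty g(t+\alpha^2s,X^z_s,z)\,\big(e^{\Gamma_s:\nabla^2}\phi_j\big)(y-z+\mathfrak m_s)\dif s.$$
After a Fourier transform in $y$, this is a Feynman--Kac formula for $\sL_0^z$ with the potential $i\kappa\alpha H\cdot\xi-\alpha^2\cG\xi\cdot\xi$. Therefore
\begin{equation}\label{fro}
\begin{aligned}
\big(\cD^z+\kappa\alpha H(t,x,z)\cdot\nabla_y+\alpha^2\cG(t,x,z):\nabla_y^2\big)w^z
=-g(t,x,z)\phi_j(y-z).
\end{aligned}
\end{equation}
By \eqref{ker}, for $k\leq2$,
$$|\nabla_y^kw^z|\lesssim2^{jk}\zeta_j(y-z)\,\mE\int_0^\infty e^{-c_1l^2s}(1+2^j|\mathfrak m_s|)^{d_2+2}\,|g(t+\alpha^2s,X_s^z,z)|\dif s.$$
By \eqref{m1}, every $L^n(\mP)$ norm of $2^j\mathfrak m_s$ is $O(ls\<x\>^{m_n})$. Apply H\"older's inequality for the measure $e^{-c_1l^2s}\dif s\,\dif\mP$, with exponent $2/\nu$ on $g$, and use \eqref{m2}. For fixed $y,z$ this gives
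$$\|\nabla_y^kw^z\|_\mB\lesssim2^{jk}\Theta\,\zeta_j(y-z),\qquad\Theta:=\begin{cases}l^{\nu-2},&l\geq1,\\l^{-d_2-4},&l\leq1.\end{cases}$$
Move the $y$-derivatives in \eqref{fro} to the right-hand side. Then \eqref{int}, followed by interpolation in $x$, gives for fixed $y,z$
$$\|w^z\|_\mW\lesssim(1+l^2)\Theta\,\zeta_j(y-z),\qquad\|\nabla_xw^z\|_\mL\lesssim(1+l)\Theta\,\zeta_j(y-z).$$

Let $w:=\int w^z\dif z$. The coefficients $a,b,H,\cG$ at $y$ and at $z$ differ by $O(|y-z|^\nu\<x\>^m)$, and $\int|y|^\nu\zeta_j(y)\dif y\lesssim\alpha^\nu l^{-\nu}$. Hence
$$\|(\cD+\cP)w+\Delta_jg\|_\mL+\alpha^2\|w\|_\mB\lesssim\Theta\big[(1+l^2)\alpha^\nu l^{-\nu}+(1+l)q+\alpha l+\alpha^2\big].$$
The right-hand side is $O((1+l^{-M})(\alpha^\nu+q))$, and \eqref{ito} finishes the proof.
\end{proof}

\subsection{Fluctuation estimate -- CLT type}
The next two lemmas are stated in terms of the finite quantities
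$$\bar N_j:=\sup\big\{|\Lambda(\Delta_jh)|:\ h=h(t,y),\ |h|\leq1\big\},\qquad\cN:=1+\max_{j\leq K}\bar N_j/\rho_j,$$
which only involve the law of $Y$.

\begin{lemma}\label{red}
Let $A\in C_p^\nu$ and $k\leq2$. For all $j\geq0$,
\begin{equation}\label{r1}
|\Lambda(A\nabla_y^k\Delta_jg)|\lesssim\cN2^{jk}\rho_j\|\tilde\Delta_jg\|_\mB,
\end{equation}
and for $j>K$ the norm may be replaced by that of $\mL$. For $j\leq K$,
\begin{equation}\label{r2}
|\Lambda(\Delta_j(g-\bar g))|\lesssim\rho_j(1+\cN\alpha2^j)\|g\|_\mB.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{com}, in either of the norms $\mB,\mL$,
\begin{equation}\label{mul}
A\nabla^k_y\Delta_jg=\Delta_j(A\nabla_y^k\tilde\Delta_jg)+O\big(2^{j(k-\nu)}\|\tilde\Delta_jg\|\big).
\end{equation}
So the case $j>K$ follows from Lemma \ref{high}.

Let $j\leq K$ and $N_{j,m}:=\sup\{|\Lambda(\Delta_jg)|:\|g\|_{\mB_m}\leq1\}$. For $\|g\|_{\mB_m}\leq1$, put $w:=\Delta_jRg$. Then
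$$\cD w=-\Delta_j(g-\bar g)+[\sL_0,\Delta_j]Rg,$$
and the commutator is $O(2^{-j\nu})$ in $\mL$. Use \eqref{ito}, and estimate the $y$-derivatives in $\cP w$ by \eqref{mul}. For some $m'=m'(m)$ we obtain
\begin{equation}\label{it}
|\Lambda(\Delta_j(g-\bar g))|\leq C_m\big(\rho_j+\alpha2^jN_{j,m'}\big).
\end{equation}
Thus $N_{j,m}\leq C_m(\bar N_j+\rho_j+\alpha2^jN_{j,m'})$. Iterate this inequality $M$ times and bound the last term by Lemma \ref{high}, whose exponent $M$ does not depend on the weight. The result is $N_{j,m}\leq C_m\cN\rho_j$ for every $m$. Now \eqref{mul} and \eqref{it} give \eqref{r1} and \eqref{r2}.
\end{proof}

\begin{lemma}\label{clt}
If $w\in\cC^s(\mW)$ for some $s>0$, then
$$\big|\Lambda\big(\cD w+\kappa\alpha H\cdot\nabla_ySw+qc\cdot\nabla_xSw\big)\big|\lesssim\cN\sum_{k\geq0}(1\wedge\alpha2^k)^2\rho_k\|\Delta_kw\|_\mW.$$
\end{lemma}

\begin{proof}
The function inside $\Lambda$ equals
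$$(\cD+\cP)Sw-\alpha^2\sum_{k\leq K}\sL_1\Delta_kw+\sum_{k>K}\cD\Delta_kw.$$
Apply \eqref{ito} to the first term, \eqref{r1} to the second, and the $\mL$ version of \eqref{r1} to the third.
\end{proof}

\subsection{Occupation estimate at all frequencies}

\begin{proposition}\label{kry}
For small $\eps$ we have $\cN\lesssim1$. In particular,
$$|\Lambda(\Delta_jg)|\lesssim\big(2^{-j\nu}+\alpha^\nu+q\big)\|g\|_\mB,\qquad j\geq0.$$
\end{proposition}

\begin{proof}
Let $2\leq j\leq K-4$, and let $h=h(t,y)$ with $|h|\leq1$.

\smallskip\noindent{\bf Step 1.} Put $B:=\cG+\frac{\kappa^2}2(H\Phi^*+\Phi H^*)\in C_p^\nu$. By \eqref{pos}, $\bar B$ is uniformly positive definite. With $\Gamma_{t,s}^z:=\int_t^s\bar B(s',z)\dif s'$, define
$$\tilde v(t,y):=\int\!\!\int_t^\infty h(s,z)\big(e^{\Gamma^z_{t,s}:\nabla^2}\tilde\phi_j\big)(y-z)\dif s\dif z,\qquad v:=\Delta_j\tilde v.$$
By \eqref{ker}, $|\nabla^k\tilde v|\lesssim2^{j(k-2)}$ and $|\p_t\nabla^k\tilde v|\lesssim2^{jk}$, and the same holds for $v$. The function $v$ is given by the same formula with $\phi_j$ in place of $\tilde\phi_j$. Since $\bar B\in C_b^\nu$, it follows that
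\begin{equation}\label{v1}
\p_tv+\bar B:\nabla^2v=-\Delta_jh+O(2^{-j\nu}).
\end{equation}
It\^o's formula for $v(t,Y_t)$ gives
\begin{equation}\label{v2}
\Lambda(\p_tv+\cG:\nabla^2v)+\gamma^{-1}\Lambda(H\cdot\nabla v)=O(2^{-j}).
\end{equation}

\noindent{\bf Step 2.} We compute the singular term in \eqref{v2}. Let $\Psi:=RH\in C^\eta(\mW)$ and $w:=\Psi\cdot\nabla v$. Then
$$H\cdot\nabla v=-\cD w+\alpha^2\Psi\cdot\p_t\nabla v.$$
By \eqref{r1}, the last term contributes $O(\cN\alpha2^j\rho_j)$ to \eqref{v2}.

We have $\|w\|_\mW\lesssim2^{-j}$. For $k\geq j+4$ the spectra show that $\Delta_k(S_{k-3}\Psi\cdot\nabla v)=0$, whence $\|\Delta_kw\|_\mW\lesssim2^{-j}2^{-k\eta}$. Apply Lemma \ref{clt}, splitting its sum at $k=j+4$. Using \eqref{s1} and $2^{-j}\leq\rho_j$, we get
$$\gamma^{-1}\Lambda(H\cdot\nabla v)=\kappa^2\Lambda(H\cdot\nabla_ySw)+O\big(\rho_j+\cN\rho_j(\alpha2^j+\cR_\eps)\big).$$
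Here the term $\lambda\Lambda(c\cdot\nabla_xSw)$ was bounded by $O(2^{-j})$.

Now write $S=S_{j+3}+\sum_{k=j+4}^K\Delta_k$. By \eqref{r1} and \eqref{s2}, the sum contributes $O(\cN\rho_j(\cR_\eps+e_j))$. By \eqref{com} and Lemma \ref{poi}(ii),
$$\nabla_yS_{j+3}w=(\nabla^2v)\Psi+O(2^{-j\nu})=(\nabla^2v)\Phi+O(2^{-j\nu})\quad\text{in }\mB.$$
Therefore \eqref{v2} becomes
\begin{equation}\label{v3}
|\Lambda(\p_tv+B:\nabla^2v)|\lesssim\rho_j\big[1+\cN(\alpha2^j+e_j+\cR_\eps)\big].
\end{equation}

\noindent{\bf Step 3.} By \eqref{com},
$$(B-\bar B):\nabla^2v=\Delta_j\big((B-\bar B):\nabla^2\tilde v\big)+O(2^{-j\nu}).$$
So \eqref{r2} allows us to replace $B$ by $\bar B$ in \eqref{v3}. Together with \eqref{v1} this yields
$$\bar N_j/\rho_j\leq C+C\cN(\alpha2^j+e_j+\cR_\eps).$$
Choose $n\geq4$ so large, and $\eps$ so small, that the coefficient of $\cN$ is at most $1/2$ for $n\leq j\leq K-n$. For $j<n$ we have $\bar N_j/\rho_j\leq C_n$ trivially. For $K-n<j\leq K$ the same bound follows from Lemma \ref{high}. Hence $\cN\leq C+\cN/2$.
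\end{proof}

\subsection{Fluctuation estimate -- LLN type}
Take $w=Rf$ in Lemma \ref{clt}, and estimate the term with $H$ by \eqref{r1}. For $f\in\cC^\vartheta(\mB)$ we obtain
\begin{equation}\label{lln}
|\Lambda(f-\bar f)|\lesssim\sum_{k\leq K}b_k\|\Delta_kRf\|_\mW+\rho_K\sum_{k>K}\|\Delta_kRf\|_\mW,
\end{equation}
where $b_k:=(\alpha^24^k+\kappa\alpha2^k)\rho_k+q$. We need a version for products with distributions. From now on let
$$r:=\vartheta\ \text{ in Regimes 1, 2},\qquad r:=\eta-1\ \text{ in Regimes 3, 4}.$$
In all cases $-\vartheta<r\leq\vartheta$, $r>-1/2$ and $r\geq\eta-1$.

\begin{lemma}\label{dis}
If $A\in\cC^\vartheta(\mB)$ and $\xi\in\cC^r(\mB)$, then
$$\big|\Lambda\big(A\,S\xi-S(\overline{A\xi})\big)\big|\lesssim\cR_\eps\|A\|_{\cC^\vartheta}\|\xi\|_{\cC^r}.$$
\end{lemma}

\begin{proof}
Let both norms be $1$, and put $\Sigma:=\sum_{k\leq K}b_k2^{-kr}$. In Regimes 1, 2, since $1-\vartheta\leq2-\eta$,
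$$\Sigma\lesssim\omega(\vartheta+\nu)+\omega(\eta+\nu)/\gamma+q.$$
In Regimes 3, 4 we have $q\lesssim\alpha$, so $b_k\lesssim\alpha2^{k(1-\nu)}$ and $\Sigma\lesssim\omega(\eta+\nu)/\alpha$. Thus $\Sigma\lesssim\cR_\eps$ in all cases. The term $k=K$ shows that $\alpha^r\rho_K\lesssim\Sigma$.

The operator-valued functions $y\mapsto R^yA(y)$ and $J(y):=\Pi^yA(y)$ belong to $\cC^\vartheta$. Also $\|S\xi\|_{\cC^\vartheta}\lesssim\alpha^{r-\vartheta}$. By \eqref{prod}, $R(A\,S\xi)$ is $O(1)$ in $\cC^r(\mW)$ and $O(\alpha^{r-\vartheta})$ in $\cC^\vartheta(\mW)$. Using these two bounds in the two sums of \eqref{lln} gives $|\Lambda(A\,S\xi-JS\xi)|\lesssim\Sigma$.

It remains to consider $Q:=JS\xi-S(J\xi)$. As $\|Q\|_{\cC^\vartheta}\lesssim\alpha^{r-\vartheta}$, Proposition \ref{kry} gives $|\Lambda(Q-S_{K-3}Q)|\lesssim\alpha^r\rho_K$. For $k>K$, the spectrum of $(S_{k-3}J)\Delta_k\xi$ does not meet the support of the symbol of $S_{K-3}$. Hence
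$$S_{K-3}Q=-\sum_{k>K}S_{K-3}\big[(J-S_{k-3}J)\Delta_k\xi\big].$$
This is bounded by $C\sum_{k>K}2^{-k(\vartheta+r)}\lesssim\alpha^r\rho_K$.
\end{proof}

\section{Diffusion approximations}

By Lemma \ref{poi}, \eqref{prod} and \eqref{pos}, we have $\hat\cG\in L^\infty_t\cC^\vartheta$ and $\hat F\in L_t^\infty\cC^r$, and $\hat\cG$ is uniformly positive definite. Schauder estimates for such operators are known, compare \cite{ZZ,MP}. We include a proof of the version we need.

\begin{lemma}\label{pde}
If $\nabla\varphi\in C_b^{1+\vartheta}$, then the problem $\p_tu+\hat\sL u=0$, $u(T)=\varphi$, has a unique solution with $u-\varphi\in L^\infty([0,T];\cC^{2+r})$. Moreover $\p_tu\in L^\infty_t\cC^r$ and $\nabla u\in L_t^\infty\cC^\eta$, and $\nabla u$ is $\eta/2$-H\"older continuous in $t$. All these norms are $O(\|\nabla\varphi\|_{C_b^{1+\vartheta}})$.
\end{lemma}

\begin{proof}
Subtract $\varphi$ and multiply by an exponential in $t$. It then suffices to solve $(\p_t+\hat\sL-\varsigma)u=f$, $u(T)=0$, for $f\in L_t^\infty\cC^r$ and large $\varsigma$. Let $\nu':=\vartheta\wedge\frac12$, and take $r'<r$ close to $r$, with $r'>0$ if $r>0$.

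By \eqref{prod}, $\|\hat F\cdot\nabla u\|_{\cC^r}\lesssim\|u\|_{\cC^{2+r'}}$. Write
$$\hat\cG:\nabla^2u=\sum_kS_{k-3}\hat\cG:\Delta_k\nabla^2u+\text{remainder}.$$
By the paraproduct estimates, the remainder lies in $\cC^{\vartheta+(r'\wedge0)}\subset\cC^r$. By \eqref{com}, the $j$th block of the sum is $\hat\cG:\nabla^2\Delta_ju+O(2^{-j(\nu'+r')}\|u\|_{\cC^{2+r'}})$. So, with norms taken uniformly in $t$,
$$\|(\p_t+\hat\cG:\nabla^2-\varsigma)\Delta_ju\|_\infty\lesssim2^{-jr}\big(\|f\|_{\cC^r}+\|u\|_{\cC^{2+r'}}\big).$$

Freeze $\hat\cG$ at a point $z$, and evaluate Duhamel's formula for $\Delta_ju=\tilde\Delta_j\Delta_ju$ at $z$. We use \eqref{ker}, which on $[0,T]$ also holds for $j=0,1$. The freezing error acts as an additional source of size $2^{j(2-\nu')}\|\Delta_ju\|_\infty$. This gives
$$\sup_j\,(4^j+\varsigma)2^{jr}\|\Delta_ju\|_\infty\lesssim\|f\|_{\cC^r}+\|u\|_{\cC^{2+r'}}.$$
For large $\varsigma$ the last term is absorbed by the left-hand side. The method of continuity, starting from the heat equation, gives existence and uniqueness.

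The bound on $\p_tu$ follows from the equation. Since $r\geq\eta-1$, we have $\nabla u\in L^\infty_t\cC^\eta$ and
$$\|\Delta_j(\nabla u(t)-\nabla u(t'))\|_\infty\lesssim2^{-j\eta}(1\wedge4^j|t-t'|).$$
Summing over $j$ gives the time regularity.
\end{proof}

We now construct $\hat Y$. Let $\hat Y^n$ be the diffusion with coefficients $\hat\cG$ and $S_n\hat F$, and let $u_n$ be the corresponding solution from Lemma \ref{pde}. Then $u_n(0,y)=\mE\varphi(\hat Y_T^n)$, and the bounds on $u_n$ are uniform in $n$. The same a priori estimate with $r'$ in place of $r$ shows that $u_n-u\to0$ uniformly.

For the terminal value $\varphi(y)=y$ at time $t$, interpolation as above gives $|u_n(s,y)-y|\lesssim|t-s|^{1/2}$. It\^o's formula for $u_n(\cdot,\hat Y^n)$ then yields
\begin{equation}\label{inc}
\mE|\hat Y_t^n-\hat Y_s^n|^4\lesssim|t-s|^2.
\end{equation}
So $(\hat Y^n)$ is tight, and its transition operators converge. Its limit in law is a Markov process $\hat Y$ which satisfies \eqref{inc} and $\mE\varphi(\hat Y_T)=u(0,y)$. When $\hat F$ is bounded, $\hat Y$ is the usual weak solution.

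\begin{proof}[Proof of Theorem \ref{main}]
All constants are uniform over bounded horizons, so it is enough to consider $t=T$. Let $\|\nabla\varphi\|_{C_b^{1+\vartheta}}=1$. Take $u$ from Lemma \ref{pde}, extended by $\varphi$ for $t>T$.

\smallskip\noindent{\bf Step 1.} We have $\|Su-u\|_\infty\lesssim\alpha^{2+r}\lesssim\cR_\eps$. It\^o's formula for $Su(t,Y_t)$ gives
\begin{equation}\label{f1}
\mE\varphi(Y_T)-\mE\varphi(\hat Y_T)=\Lambda(\sL_1Su-S\hat\sL u)+\gamma^{-1}\Lambda(f)+O(\cR_\eps),
\end{equation}
where $f:=H\cdot\nabla Su$. Put $U:=\Phi\cdot\nabla u$, so that $U,\nabla_xU\in\cC^\eta(\mB)$. By Leibniz's rule, which extends to the products \eqref{prod} by approximation,
\begin{equation}\label{f2}
\hat\sL u=\overline{\cG:\nabla^2u}+\overline{F\cdot\nabla u}+\lambda_0\,\overline{c\cdot\nabla_xU}+\kappa_0\,\overline{H\cdot\nabla_yU}.
\end{equation}

\noindent{\bf Step 2.} The function $f$ is centered, bounded in $\cC^\eta(\mB)$, and $\eta/2$-H\"older continuous in $t$. Hence $w:=Rf$ is bounded in $\cC^\eta(\mW)$. Lemma \ref{clt}, Proposition \ref{kry} and \eqref{s1} give
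$$\gamma^{-1}\Lambda(f)=\kappa^2\Lambda(H\cdot S\nabla_yw)+\lambda\Lambda(c\cdot S\nabla_xw)+O(\cR_\eps).$$
Since $R_0f=\Phi\cdot\nabla Su$, Lemma \ref{poi}(ii) shows that $w-U$ and $\nabla_x(w-U)$ are $O(\alpha^\eta)$ in $\mB$. By \eqref{r1} and \eqref{s1}, replacing $w$ by $U$ therefore costs
$$C\kappa^2\alpha^\eta\sum_{k\leq K}2^k\rho_k+C\lambda\alpha^\eta\lesssim\cR_\eps.$$
If $\kappa_0=0$, then $\kappa^2\Lambda(H\cdot S\nabla_yU)=O(\cR_\eps)$ by \eqref{r1} and \eqref{s2}. If $\lambda_0=0$, then $\lambda\Lambda(c\cdot S\nabla_xU)=O(\lambda)=O(\cR_\eps)$. Thus in every regime
$$\gamma^{-1}\Lambda(f)=\kappa_0\Lambda(H\cdot S\nabla_yU)+\lambda_0\Lambda(c\cdot S\nabla_xU)+O(\cR_\eps).$$
Insert this and \eqref{f2} into \eqref{f1}. Up to $O(\cR_\eps)$, the error is the sum of the terms $\Lambda(A\,S\xi-S(\overline{A\xi}))$ for
$$(A,\xi)=(\cG,\nabla^2u),\quad(F,\nabla u),\quad(\lambda_0c,\nabla_xU),\quad(H,\kappa_0\nabla_yU).$$
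Each pair satisfies the hypotheses of Lemma \ref{dis}. This proves \eqref{rate}.

\smallskip\noindent{\bf Step 3.} The estimate \eqref{rate} also applies conditionally after any bounded stopping time, locally uniformly in the position of $X$ at that time. By \eqref{m1}, $X_t^\eps$ is tight for each $t$. Induction then gives convergence of the finite-dimensional distributions.

For tightness we check Aldous's criterion. Let $\theta=\theta_\eps\leq T$ be stopping times, let $h_\eps\downarrow0$, and put $\theta':=\theta+\alpha^{3/2}$. Use \eqref{m1}, the Burkholder inequality, and a union bound over intervals of length $\alpha^2$. For every $\iota>0$, they show that $\sup_{t\leq T+1}|X_t|\leq\alpha^{-\iota}$ with probability tending to one.

Take $\iota$ small. Since $\gamma\gtrsim\alpha$, we get $\sup_{t\in[\theta,\theta']}|Y_t-Y_\theta|\to0$ in probability. Also, \eqref{m1} applied after $\theta$ shows that $X_{\theta'}$ is tight. Now apply \eqref{rate} after $\theta'$ with the test function $1-\exp(-|\cdot-Y_{\theta'}|^2)$, and use \eqref{inc}. This gives $Y_{(\theta+h_\eps)\vee\theta'}-Y_{\theta'}\to0$ in probability, which completes the proof.
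\end{proof}

\section{Optimality}

Let $0<\vartheta<1$, $\chi(x):=\tanh x$ and $\sL_0:=\p_x^2-\chi\p_x$. The invariant measure $\mu(\dif x)=(\pi\cosh x)^{-1}\dif x$ is symmetric and log-concave, so it satisfies a Poincar\'e inequality. Put
$$\cV(y):=\sum_{k\geq k_0}2^{-k\vartheta}\cos(2^ky),\qquad\sg(x,y):=1+\chi(x)\cV(y),$$
with $k_0$ so large that $|\cV|\leq1/2$. The $C^\vartheta$ norm of $\cV$ is bounded uniformly in $k_0$. For a bounded $f(x,y)$ with $\bar f=0$, consider
\begin{equation}\label{ex}
\left\{\begin{aligned}
\dif X_t&=-\alpha^{-2}\chi(X_t)\dif t+\sqrt2\,\alpha^{-1}\dif W^1_t,\\
\dif Y^1_t&=\sqrt2\,\sg(X_t,Y^1_t)\dif W_t^{2,1},\\
\dif Y_t^2&=\gamma^{-1}f(X_t,Y_t^1)\dif t+\sqrt2\,\dif W_t^{2,2}.
\end{aligned}\right.
\end{equation}
Thus $c=F=0$ and $H=(0,f)$. The corrector does not depend on $y_2$, so $\hat F=0$ and $\hat Y$ is a martingale in every regime. Hence $E_\eps=\gamma^{-1}|\Lambda(f)|$. If we take $F=(0,f)$ and $H=0$ instead, then $E_\eps=|\Lambda(f)|$.

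The pair $(X,Y^1)$ is itself an averaging system, so Section 4 applies to it with $\beta=\gamma=1$ and $\eta=\vartheta$. The constants are uniform in $k_0$. In particular, \eqref{lln} gives
\begin{equation}\label{av}
|\Lambda(g-\bar g)|\lesssim\alpha^{2\vartheta}\|g\|_{\cC^\vartheta(\mB)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}(i) and (ii)]
Let $h:=-\sL_0\chi$ and $\mathsf c_k(y):=\cos(2^ky)$, and let $k_0\leq k\leq K-k_0$. It\^o's formula for $\chi\mathsf c_k$ gives
$$\Lambda(h\mathsf c_k)=-\alpha^24^k\Lambda(\sg^2\chi\mathsf c_k)+O(\alpha^2).$$
Since $\chi$ is odd, $\overline{\sg^2\chi}=2\mu(\chi^2)\cV$. By \eqref{av},
$$\Lambda(\sg^2\chi\mathsf c_k)=2\mu(\chi^2)\Lambda(\cV\mathsf c_k)+O\big(2^{-k\vartheta}(\alpha2^k)^{2\vartheta}\big).$$
The product $\cV\mathsf c_k$ is the constant $2^{-k\vartheta}/2$ plus a sum of cosines. These have frequencies at least $2^{k-1}$ and total amplitude $O(2^{-k_0\vartheta})$. Proposition \ref{kry} therefore yields
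$$\Lambda(h\mathsf c_k)=-\alpha^22^{k(2-\vartheta)}\big[T\mu(\chi^2)+O(2^{-k_0\vartheta})\big].$$
Fix $k_0$ so large that the bracket is at least $c_2:=T\mu(\chi^2)/2$. For $k>K-k_0$, Proposition \ref{kry} gives $|\Lambda(h\mathsf c_k)|\leq C\alpha^\vartheta$.

Let $s\in[\vartheta,1+\vartheta]\setminus\{1\}$ and $\mathcal K\subset\{k\geq k_0\}$. The function $f:=h\sum_{k\in\mathcal K}2^{-ks}\mathsf c_k$ is centered and belongs to $C_b^s$. It satisfies
$$-\Lambda(f)\geq c_2\alpha^2\sum_{k\in\mathcal K,\,k\leq K-k_0}2^{k(2-\vartheta-s)}-C\alpha^\vartheta\sum_{k\in\mathcal K,\,k>K-k_0}2^{-ks}.$$

If $\vartheta+s\geq2$, take $\mathcal K=\{k\geq k_0\}$. The right-hand side is then $\gtrsim\omega(\vartheta+s)$ for all small $\eps$.

If $\vartheta+s<2$, let $\mathcal K$ be a residue class modulo $L$ which contains $K-k_0$ along a subsequence of the given $\eps$. Along it, the right-hand side is at least $(c_3-C'2^{-Ls})\alpha^{\vartheta+s}$, where $c_3,C'>0$ do not depend on $L$. Take $L$ large.

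In both cases $\limsup|\Lambda(f)|/\omega(\vartheta+s)>0$. Choosing $s=\vartheta$ and $F=(0,f)$ proves (i). Choosing $s=\eta$ and $H=(0,f)$ proves (ii).
\end{proof}

For $\vartheta>1$ the order $\omega=\alpha^2$ cannot be improved either. Indeed, with $\cV=0$ and $f=h$, It\^o's formula gives $\alpha^{-2}\Lambda(h)\to\chi(x)$.

For (iii) we need a bound that holds with high probability. We tilt the generator so that it becomes symmetric, as is done for entropy production in \cite{LS}.

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Take $f:=\sL_0\log\sg$ in \eqref{ex}. It is centered and belongs to $C_b^\vartheta$. Define
$$Z_t:=\alpha^{-2}\int_0^tf(X_s,Y^1_s)\dif s+\sqrt2\,\alpha^{-1}\int_0^t\p_x\log\sg(X_s,Y^1_s)\dif W_s^1.$$

\noindent{\bf Step 1.} By Schauder theory, the problem
$$\p_tv=\alpha^{-2}\sg\,\sL_0(v/\sg)+\sg^2\p_y^2v,\qquad v(0)=1,$$
has a classical solution which is $2\pi$-periodic in $y$ and has bounded derivatives on $[0,T]$. It\^o's formula shows that $v(T,x,y_1)=\mE e^{-Z_T}$. Let $\|\cdot\|$ be the norm of $L^2(\mu\otimes\dif y)$ over one period, and let $\psi:=v/\sg$. Multiplying the equation by $v/\sg^2$ gives
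\begin{equation}\label{en}
\frac{\alpha^2}2\frac{\dif}{\dif t}\|\psi\|^2=-I,\qquad I:=\|\p_x\psi\|^2+\alpha^2\|\p_y(\sg\psi)\|^2.
\end{equation}

\noindent{\bf Step 2.} We claim that $I\gtrsim\alpha^{2\vartheta}\|\psi\|^2$. Let $\delta_z$ denote the increment of step $z$ in $y$. The Poincar\'e inequality gives $\|\psi-\bar\psi\|^2\lesssim I$, and clearly $\|\delta_z(\sg\psi)\|^2\leq z^2\alpha^{-2}I$. Since $\mu(\chi)=0$, it follows that
$$\|\delta_z\bar\psi\|^2+\mu(\chi^2)\|\delta_z(\cV\bar\psi)\|^2=\|\delta_z(\sg\bar\psi)\|^2\lesssim(1+z^2/\alpha^2)I.$$
Now $\bar\psi\,\delta_z\cV=\delta_z(\cV\bar\psi)-\cV(\cdot+z)\delta_z\bar\psi$. Hence
$$\|\bar\psi\,\delta_z\cV\|\lesssim(1+|z|/\alpha)I^{1/2}.$$
Choose a Schwartz function $\varpi$ such that $\int\varpi(z)e^{i\xi z}\dif z$ equals $1$ at $\xi=1$ and vanishes outside $(1/2,2)$. For $K\geq k_0$,
$$\int2^K\varpi(2^Kz)\,\delta_z\cV(y)\dif z=\tfrac122^{-K\vartheta}e^{i2^Ky}.$$
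Minkowski's inequality gives $\alpha^\vartheta\|\bar\psi\|\lesssim I^{1/2}$, and the claim follows.

\smallskip\noindent{\bf Step 3.} By \eqref{en} and Step 2, $\|v(t)\|\lesssim\exp(-c_4\alpha^{2\vartheta-2}t)$ for some $c_4>0$. In the variables $(t/\alpha^2,x,y/\alpha)$ the equation for $v$ is uniformly parabolic with bounded coefficients. The local maximum principle \cite[Chapter VII]{Li} bounds $v$ by its $L^2$ norm on a unit cylinder in these variables. Thus
$$v(T,x,y_1)\lesssim\alpha^{-1/2}\sup_{T-\alpha^2\leq t\leq T}\|v(t)\|.$$
As $\vartheta<1$, we get $\mE e^{-Z_T}\leq\exp(-2c_5\alpha^{2\vartheta-2})$ for some $c_5>0$ and all small $\eps$. By Markov's inequality, $\mP(Z_T\geq c_5\alpha^{2\vartheta-2})\to1$.

Finally, $Y_T^2=y_2+\alpha^2\gamma^{-1}Z_T+\mathcal M_\eps$, where
$$\mathcal M_\eps:=\sqrt2\,W_T^{2,2}-\sqrt2\,\kappa\int_0^T\p_x\log\sg(X_s,Y_s^1)\dif W_s^1$$
is centered and bounded in $L^2$. So, with probability tending to one,
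$$Y_T^2\geq y_2+\mathcal M_\eps+c_5\,\alpha^{2\vartheta}/\gamma.$$
If $\alpha^{2\vartheta}/\gamma\to\infty$, then $Y_T^2\to+\infty$ in probability. If $\alpha^{2\vartheta}/\gamma\geq c_6>0$ along a subsequence, then every limit law of $Y_T^2$ along it has mean at least $y_2+c_5c_6$. Since $\mE\hat Y_T^2=y_2$, no such limit is the law of $\hat Y^2_T$.
\end{proof}

\end{document}
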